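\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\md}{mod}
\newcommand{\MCM}{\mathrm{MCM}}
\newcommand{\Sg}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
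\newcommand{\Q}{\mathcal Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\T}{(\mathrm T)}
\newcommand{\Tz}{(\mathrm T_0)}

\title{When thick subcategories classify resolving subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanders asked over which Gorenstein rings every resolving subcategory is given by a thick subcategory and a grade consistent function. We answer this for Koszul algebras of characteristic zero with an isolated singularity. It happens exactly for the quotients of Gorenstein algebras of regularity at most two by regular sequences of quadrics. Over each of the remaining algebras, continuum many resolving subcategories of maximal Cohen-Macaulay modules share one thick closure.
\end{abstract}

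\maketitle

\section{Introduction}

A subcategory of $\md(R)$ is resolving if it contains $R$ and is closed under direct summands, extensions and syzygies. Dao and Takahashi classified the resolving subcategories over a complete intersection in \cite{DT2}. Two invariants enter. One is a thick subcategory of the category $\MCM$ of maximal Cohen-Macaulay modules. The other is a grade consistent function, that is, an increasing function $f:\spec R\to\NN$ with $f(\p)\le\operatorname{grade}\p$. Sanders found out what these invariants classify over any Gorenstein ring. Let $\Gamma$ be the set of grade consistent functions, and put
\[\Lambda(\M,f)=\{X\in\md(R)\mid \add\M_\p\text{-dim}\,X_\p\le f(\p)\ \text{ for all }\p\in\spec R\}.\]

\begin{theorem}[{\cite[Theorem C]{Sa}}]\label{sanders}
Over a Gorenstein local ring, $\Lambda$ is a bijection from $\{\text{thick subcategories of }\MCM\}\times\Gamma$ to the set of resolving subcategories $\X$ for which $\X\cap\MCM$ is thick in $\MCM$.
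\end{theorem}

In \cite[Section 9]{Sa}, Sanders asks when this list is complete. As he observes, it is complete exactly when $R$ has the first of the following two properties.
\begin{enumerate}
\item[$\T$] Every resolving subcategory contained in $\MCM$ is thick in $\MCM$.
\item[$\Tz$] The same holds for those whose modules are locally free on the punctured spectrum.
\end{enumerate}
Complete intersections satisfy $\T$ by \cite[Theorem 4.15]{DT1}. Sanders proved that $\T$ forces $R$ to be an AB ring, so $\T$ fails for the rings of Jorgensen and \c{S}ega \cite{JS}. It also fails for the AB ring of Lyle and Nasseh \cite{LN}, which has one of those rings as a localization. In the other direction, a recent theorem of Kimura \cite[Corollary 1.4]{Ki} implies $\T$ for Gorenstein algebras with $\m^3=0$. We know of no earlier obstruction to $\T$ apart from the failure of the AB property in some localization.

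Our first result makes the question local and invariant under deformation. It also gives a converse to Sanders' necessary condition, once infinitely generated modules are allowed.

\begin{theorem*}[A]
For a Gorenstein local ring $R$, the following are equivalent.
\begin{enumerate}
\item Every resolving subcategory of $\md(R)$ is in the image of $\Lambda$.
\item $R_\p$ satisfies $\Tz$ for every $\p\in\spec R$.
\item If $M\in\MCM$ and $N$ is an arbitrary $R$-module with $\Ext^{\gg0}_R(M,N)=0$, then $\Ext_R^{>0}(M,N)=0$.
\end{enumerate}
Furthermore, if $f\in\m$ is regular, then $R$ satisfies $\Tz$ if and only if $R/(f)$ does.
\end{theorem*}

Our main result decides $\Tz$ for Koszul algebras. Let $A=P/I$ be a Gorenstein Koszul algebra, with $P$ a polynomial ring and $I$ generated by quadrics. Its regularity $\reg A$ is the degree of its $h$-polynomial. Let $V\subseteq I_2$ be the smallest subspace such that all linear syzygies of $I$ lie in $P_1\otimes V$, and set
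\[c(A)=\dim I_2-\dim V.\]

\begin{theorem*}[B]
Let $A$ be a Gorenstein Koszul algebra over a field of characteristic zero, and let $R$ be its localization at the homogeneous maximal ideal. The following are equivalent.
\begin{enumerate}
\item $R$ satisfies $\Tz$.
\item $\reg A-c(A)\le2$.
\item $A$ is the quotient of a standard graded Gorenstein algebra of regularity at most two by a regular sequence of quadrics.
\end{enumerate}
If $R$ is locally a complete intersection on the punctured spectrum, for instance if it is Artinian or an isolated singularity, then these hold if and only if every resolving subcategory of $\md(R)$ is in the image of $\Lambda$.
\end{theorem*}

When the list is incomplete, it misses a great deal.

\begin{theorem*}[C]
In the setting of Theorem B, suppose $\reg A-c(A)\ge3$. Then there are resolving subcategories $\Y_\varphi\subseteq\MCM$, indexed by all functions $\varphi:\NN\to\ZZ$, whose modules are locally free on the punctured spectrum, such that
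\begin{enumerate}
\item $\Y_\psi\subseteq\Y_\varphi$ if and only if $\varphi\le\psi$,
\item no $\Y_\varphi$ is thick in $\MCM$,
\item all the $\Y_\varphi$ have the same thick closure.
\end{enumerate}
\end{theorem*}

For example, the classification is complete for the cone over the Grassmannian $G(2,n)$ exactly when $n\le5$. It fails for the quotient singularity $\mathbb C^6/\{\pm1\}$, and for the cone over any canonical curve of Clifford index at least three. We do not obtain a criterion like Theorem B for arbitrary Gorenstein rings, or in positive characteristic.

To prove Theorem C, we pass to graded modules over $U=\Ext_A(k,k)$ modulo finite dimensional ones, as in the generalized BGG correspondences of \cite{MS} and \cite{Ge}. We need only a cohomological functor rather than an equivalence, so no coherence hypothesis on $U$ is required. The main work is to construct $U$-modules of projective dimension one which have only scalar endomorphisms and admit no maps to their other degree shifts.

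Sections \ref{sing} and \ref{kos} collect background. Section \ref{change} proves the positive results. Section \ref{center} reduces Theorem C to Artinian algebras whose homotopy Lie algebra has no center, and Section \ref{bricks} constructs the $U$-modules just mentioned. Theorems B and C are proved in Section \ref{main}. The last section finishes Theorem A and gives examples.

\section{Preliminaries: Singularity Categories}\label{sing}

Let $(R,\m,k)$ be a Gorenstein local ring. Its singularity category $\Sg(R)$ is $D^b(\md R)$ modulo the perfect complexes. By \cite{Bu}, this is the stable category of $\MCM$, with $[-1]$ the syzygy functor. Let $\Sg_0(R)$ consist of the objects which vanish at all primes $\p\ne\m$. Their endomorphism rings have finite length.

We call a subcategory of $\Sg(R)$ resolving if it contains $0$ and is closed under summands, extensions and $[-1]$. These correspond to the resolving subcategories of $\md(R)$ inside $\MCM$, and thickness in $\MCM$ corresponds to closure under $[1]$. The thick closure of a resolving subcategory $\X$ is
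\[\Delta(\X)=\{X\mid X[-n]\in\X\text{ for }n\gg0\}.\]
Write $\res X$ for the smallest resolving subcategory containing $X$.

\begin{definition}
An object $X\in\Sg(R)$ is \emph{reversible} if $X[1]\in\res X$.
\end{definition}

\begin{lemma}\label{rev}
If $X$ is reversible, then $\res X$ is thick, and $FX$ is reversible for every exact functor $F$ between singularity categories. The ring $R$ satisfies $\T$, respectively $\Tz$, if and only if every object of $\Sg(R)$, respectively $\Sg_0(R)$, is reversible.
\end{lemma}
\begin{proof}
Use $(\res X)[1]=\res(X[1])$ and $F(\res X)\subseteq\res FX$.
\end{proof}

For $r\in R$, let $X/r$ be the tensor product of $X$ with the Koszul complex on $r$. It is the cone of $r:X\to X$, so $(X/r)[-1]\in\res X$.

Now let $R=Q/(f)$, where $Q$ is local and $f$ is a regular element. Restriction and derived extension of scalars give exact functors $i_*:\Sg(R)\to\Sg(Q)$ and $i^*:\Sg(Q)\to\Sg(R)$. Both preserve $\Sg_0$, and $i_*i^*Y=Y/f$. Since the homology of $R\otimes^{\mathbf L}_QR$ is $R$ in degrees zero and one, there is a triangle
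\begin{equation}\label{tri}
X[1]\to i^*i_*X\to X\to X[2].
\end{equation}

\section{Preliminaries: Koszul Algebras}\label{kos}

All graded algebras in this paper are over a field $k$ of characteristic zero. Let $A=P/I$ be a commutative Koszul algebra. Then $U=\Ext_A(k,k)$ is the enveloping algebra of the homotopy Lie algebra $L=L(A)$, a graded Lie superalgebra generated by $L_1=A_1^*$. For $w$ of odd degree we have $w^2=\frac12[w,w]\in L$. Elements are homogeneous unless we say otherwise.

For a positively graded Lie superalgebra $\g$, let $C(\g)$ be its Chevalley--Eilenberg cochain algebra, with cohomology $H(\g)$. It is bigraded by cohomological degree and weight. It is free graded commutative on the spaces $\g_j^*$, which sit in bidegree $(1,j)$ and have the parity of $j+1$. We use the following standard facts; see \cite[Section 10]{Av} and \cite[Chapter 2]{PP}.

\begin{enumerate}
\item[(K1)] $H(L)=A$, with $A_i$ in bidegree $(i,i)$. Conversely, if $H(\g)$ is concentrated in these bidegrees, then it is a Koszul algebra with homotopy Lie algebra $\g$.
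\item[(K2)] $L_2=I_2^*$, the space $L_3$ is dual to the linear syzygies of $I$, and the bracket $L_1\otimes L_2\to L_3$ is dual to their inclusion in $P_1\otimes I_2$. Hence the center $Z(L)$ satisfies $\dim Z(L)_2=c(A)$.
\item[(K3)] If $\ell$ is a regular linear form, then $A/(\ell)$ is Koszul and $L(A/(\ell))=\ell^\perp\oplus L_{\ge2}$.
\item[(K4)] If $A$ is Artinian with top degree $s$, then $U$ has global dimension $s$. Since $U$ is free over the enveloping algebra of any graded subalgebra of $L$, such a subalgebra has no homology or cohomology above degree $s$. In particular, $w^2\neq0$ for every nonzero $w\in L$ of odd degree.
\item[(K5)] If moreover $A$ is Gorenstein, then $\Ext^i_U(k,U)=0$ for $i<s$; see \cite[Proposition 5.10]{Sm}.
\end{enumerate}

Let $z\in L_{2m}$ be nonzero and central, and put $\g=L/kz$. Choose $y\in L_{2m}^*$ with $y(z)=1$. Then $C(L)$ is obtained from $C(\g)$ by adjoining the exterior variable $y$, and $\gamma=dy$ is a cocycle in $C(\g)$ of bidegree $(2,2m)$. This gives the Gysin sequence
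\begin{equation}\label{gysin}
\cdots\to H^{n-2}(\g)\xrightarrow{\gamma}H^n(\g)\to H^n(L)\to H^{n-1}(\g)\to\cdots.
\end{equation}

\begin{lemma}\label{nzd}
The class $\gamma$ is a nonzerodivisor on $H(\g)$, and $H(\g)/(\gamma)=A$.
\end{lemma}
\begin{proof}
The algebra $H(L)$ is generated by $L_1^*=\g_1^*$, so $H(\g)\to H(L)$ is surjective.
\end{proof}

\section{Change of Rings}\label{change}

The use of Koszul complexes in the next two proofs follows the treatment of complete intersections in \cite{DT1} and \cite{Ta}.

\begin{prop}\label{deform}
Let $Q$ be a Gorenstein local ring and $R=Q/(f)$ with $f$ a regular nonunit. Then $Q$ satisfies $\Tz$ if and only if $R$ does. In particular, quotients of regular local rings by regular sequences satisfy $\Tz$.
\end{prop}
\begin{proof}
Suppose $Q$ satisfies $\Tz$, and let $X\in\Sg_0(R)$. Then $Y=i^*i_*X$ is reversible by Lemma \ref{rev}. By \eqref{tri} we have $Y[-1]\in\res X$, so every shift of $Y$ is in $\res X$. Rotating \eqref{tri} gives a triangle $X[-1]\to X[1]\to Y\to X$, and thus $X[1]\in\res X$.

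Suppose $R$ satisfies $\Tz$, and let $Y\in\Sg_0(Q)$. Then $Y/f=i_*i^*Y$ is reversible and $(Y/f)[-1]\in\res Y$, so $Y/f\in\res Y$. Each $Y/f^n$ is an iterated extension of copies of $Y/f$. For large $n$, the element $f^n$ acts as zero on $Y$, and so $Y\oplus Y[1]\cong Y/f^n\in\res Y$.
\end{proof}

\begin{prop}\label{local}
A Gorenstein local ring $R$ satisfies $\T$ if and only if every $R_\p$ satisfies $\Tz$.
\end{prop}
\begin{proof}
Every object of $\Sg(R_\p)$ is a localization, so $\T$ passes to $R_\p$ by Lemma \ref{rev}.

For the converse, by induction on $d=\dim R$ we may assume that $R_\p$ satisfies $\T$ for $\p\ne\m$. Take $X\in\Sg(R)$ and put $\X=\res X$. Let $J$ be the ideal of all $r\in R$ for which $r:X[1]\to X[1]$ factors through an object of $\X$. For $\p\ne\m$, the category $\add\X_\p$ is resolving by \cite[Lemma 3.2]{DT2}, so it contains $X_\p[1]$. Stable Hom commutes with localization, and therefore $J\not\subseteq\p$. So $J$ contains a system of parameters $r_1,\dots,r_d$.

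Put $X_0=X$ and $X_i=X_{i-1}/r_i$, so that $X_i[-i]\in\X$. We show by descending induction on $i$ that all shifts of $X_i$ are in $\X$. This holds for $i=d$, because $X_d\in\Sg_0(R)$ is reversible. Assume it holds for some $i\geq 1$. It suffices to show that $X_{i-1}[n]\in\X$ implies $Z=X_{i-1}[n+1]\in\X$.

Tensor the factorization of $r_i$ on $X[1]$ with the Koszul complex on $r_1,\dots,r_{i-1}$, and shift by $n$. This factors $r_i:Z\to Z$ as $Z\xrightarrow{\alpha}W\xrightarrow{\beta}Z$ with $W\in\res(X_{i-1}[n])\subseteq\X$. Form the homotopy pullback
\[N\to Z\oplus W\xrightarrow{(r_i,-\beta)}Z\to N[1].\]
There is a triangle $(Z/r_i)[-1]\to N\to W\to Z/r_i$, so $N\in\X$. The map $(1,\alpha):Z\to Z\oplus W$ lifts to $N$. Hence $Z$ is a summand of $N$ and lies in $\X$.
\end{proof}

The next lemma is a consequence of Kimura's theorem \cite[Corollary 1.4]{Ki}. We include a short form of the argument.

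\begin{lemma}\label{two}
A standard graded Artinian Gorenstein algebra $A$ with top degree at most two satisfies $\T$.
\end{lemma}
\begin{proof}
If $b=\dim A_1\le2$, then $A$ is a complete intersection and Proposition \ref{deform} applies. So assume that $A$ has Hilbert series $1+bt+t^2$ with $b\ge3$. Let $\X\ne0$ be resolving in $\Sg(A)$. Every module has finite length, so $\res(k[-n])=\Sg(A)$ for all $n$. Thus it suffices to prove $k\in\Delta(\X)$. Suppose not.

Let $\mathcal V$ be the category of graded modules concentrated in degrees $0$ and $1$ which lie in $\Delta(\X)$. It is nonzero, since a module without free summands is killed by $\m^2$ and so has such a grading. For a map $g$ in $\mathcal V$, we have $\Ext^2_A(\coker g,\ker g)_0=0$ for degree reasons. The cone of $g$ is therefore $(\ker g)[1]\oplus\coker g$, and so $\mathcal V$ is closed under kernels and cokernels. No object of $\mathcal V$ has $k$ as a summand, so each is generated in degree $0$ and has its socle in degree $1$. It follows that $\Omega(-)(1)$ and $\Omega^{-1}(-)(-1)$ are inverse exact autoequivalences of $\mathcal V$.

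Let $(W_n)_{n\in\ZZ}$ be the orbit of a simple object of $\mathcal V$. The Hilbert series of $W_n$ is $\beta_n+\beta_{n-1}t$, where the $\beta_n$ are positive integers with $\beta_{n+1}=b\beta_n-\beta_{n-1}$. Hence $\beta_n=a\lambda^n+a'\lambda^{-n}$ with $\lambda>1$ and $a,a'>0$. Counting unknowns and linear equations gives
\[\dim\Hom_A(W_0,W_n)_0\ge\beta_0\beta_n+\beta_{-1}\beta_{n-1}-b\beta_0\beta_{n-1}=\beta_0\beta_n-\beta_1\beta_{n-1}.\]
This is positive for $n\gg0$, because $\beta_1/\beta_0<\lambda$. So the simple objects $W_0$ and $W_n$ are isomorphic for $n\gg0$, although $\beta_n\to\infty$.
\end{proof}

\begin{corollary}\label{positive}
Let $Q$ be a standard graded Gorenstein algebra with $\reg Q\le2$. Then every quotient of $Q_\m$ by a regular sequence satisfies $\Tz$.
\end{corollary}
\begin{proof}
Lemma \ref{two} applies to the quotient of $Q$ by a linear system of parameters. Use Proposition \ref{deform} to pass up to $Q_\m$, and then down again.
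\end{proof}

\section{The Center of the Homotopy Lie Algebra}\label{center}

Central elements of degree two in $L(A)$ correspond to deformations of $A$, as in L\"ofwall's work \cite{Lo}. We need to know that there are no other central elements when $A$ is Artinian. The proof was suggested by Mathew's construction of residue fields for periodic rational $E_\infty$-rings in \cite{Ma}, though it does not use his results. The analogous problem for ordinary Koszul Lie algebras is studied in \cite{Bl}.

\begin{lemma}\label{lift}
Let $D\to D'$ be a surjection of bigraded commutative DG algebras whose kernel $J$ has square zero, and let $\gamma\in D$ be an invertible even cocycle. Every even class $v\in H(D')$ with $v^2=\gamma$ lifts to a class in $H(D)$ with square $\gamma$.
\end{lemma}
\begin{proof}
The connecting map $\partial:H(D')\to H(J)$ is a derivation. So $2v\partial(v)=\partial(\gamma)=0$, and $\partial(v)=0$ since $v$ is a unit. Let $\tilde v$ lift $v$. Then $\tilde v^2=\gamma(1+\epsilon)$, where $\epsilon$ comes from $H(J)$ and so has square zero. Take $\tilde v(1-\epsilon/2)$.
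\end{proof}

\begin{lemma}\label{central}
If $A$ is an Artinian Koszul algebra, then $Z(L(A))$ is concentrated in degree two.
\end{lemma}
\begin{proof}
We may assume $k$ is algebraically closed. An odd central element has square zero, so it vanishes by (K4). Suppose that $0\ne z\in Z(L)_{2m}$ with $m\ge2$, and let $\g$ and $\gamma$ be as in Lemma \ref{nzd}. That lemma shows that $H(\g)[\gamma^{-1}]$ is a nonzero ring concentrated in the bidegrees $(i+2n,i+2mn)$ with $i,n\in\ZZ$. The bidegree $(1,m)$ is not among them. We reach a contradiction by finding a square root of $\gamma$ in that bidegree.

Choose a chain $\g=\g^0\supset\g^1\supset\dots\supset\g^N=\g_{\ge m}$, where $\g^i$ is the kernel of a nonzero functional $u_i$ on the lowest degree part of $\g^{i-1}$. Put $D_i=C(\g^i)[\gamma^{-1}]$. Then $u_i$ is a cocycle and $D_i=D_{i-1}/(u_i)$. We claim that each $H(D_i)$ contains a square root of $\gamma$ of bidegree $(1,m)$.

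Consider $i=N$. Here $\gamma$ is a quadratic expression in the cocycles $L_m^*$. If $m$ is even, these are exterior variables, so $D_N=0$ and we take the square root $0$. Suppose $m$ is odd. Let $S$ be the polynomial ring $\Sym(L_m^*)$ modulo the quadrics $d(\g_{2m}^*)$. There is a ring map $S[\gamma^{-1}]\to H(D_N)$. These quadrics together with $\gamma$ are the coordinates of $w\mapsto w^2$ on $L_m$. So $S/(\gamma)$ is Artinian by (K4), and $\operatorname{Proj}S$ is finite. If $\ell$ is a linear form vanishing at none of its points, then $S[\gamma^{-1}]=S'[\ell^{\pm1}]$ with $S'$ a finite dimensional algebra, possibly zero. The unit $\gamma/\ell^2$ of $S'$ is a square, which proves the claim for $i=N$.

Now we pass from $D_i$ to $D=D_{i-1}$. Let $j<m$ be the weight of $u=u_i$. If $j$ is even, then $u^2=0$ and Lemma \ref{lift} applies. Suppose $j$ is odd, so that $u$ is a polynomial variable. Apply \eqref{gysin} to the preimage of $\g^{i-1}$ in $L$. By (K4), for large $n$ we get $u^n=\gamma a$ with $a\in H^{n-2}(\g^{i-1})$ of weight $nj-2m$. But cochains of degree $n-2$ on $\g^{i-1}$ have weight at least $(n-2)j>nj-2m$. Thus $u^n=0$ in $H(D)$, and $H(D)\to H(D/u^n)$ is injective.

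Repeated use of Lemma \ref{lift} gives a square root of $\gamma$ in $H(D/u^{2n})$. Let $v$ be its image in $H(D/u^n)$. The connecting map $H(D/u^n)\to H(D)$ sends any class coming from $H(D/u^{2n})$ into $u^nH(D)=0$. So $v$ lies in the subring $H(D)$. This proves the claim, and the case $i=0$ is the desired contradiction.
\end{proof}

\begin{prop}\label{core}
Let $A$ be a Gorenstein Koszul algebra. Then $A=Q/(f_1,\dots,f_c)$, where $c=c(A)$, the algebra $Q$ is Gorenstein and Koszul, and the $f_i$ are a regular sequence of quadrics. The quotient $\bar Q$ of $Q$ by a linear system of parameters has top degree $\reg A-c$, and $Z(L(\bar Q))=0$.
\end{prop}
\begin{proof}
Let $0\ne z\in Z(L)_2$. By Lemma \ref{nzd} and (K1), $H(L/kz)$ is a Koszul algebra whose quotient by the regular quadric $\gamma$ is $A$. Also $Z(L/kz)_2=Z(L)_2/kz$. After $c$ such steps we reach $Q$, with $Z(L(Q))_2=0$. Each step divides the $h$-polynomial by $1+t$, which gives the top degree of $\bar Q$.

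Suppose $L(\bar Q)$ has a central element $z\neq0$. It has degree two by Lemma \ref{central}. By (K3), the enveloping algebra of $L(Q)$ is a finite module over that of $L(\bar Q)$, so $z$ generates a finite dimensional ideal of $L(Q)$. A nonzero element of top degree in this ideal is central in $L(Q)$ and lies in $L(\bar Q)$. By Lemma \ref{central} it has degree two, contradicting $Z(L(Q))_2=0$.
\end{proof}

\section{Modules Which Have Only Scalar Endomorphisms}\label{bricks}

Throughout this section, $A$ is an Artinian Gorenstein Koszul algebra with top degree $s\ge3$ and with $Z(L)=0$. Our goal is the following.

\begin{theorem}\label{brick}
There are graded left $U$-modules $B_t$, for $t\in\NN$, each the cokernel of an injective map of finitely generated graded free modules, such that
\[\Hom_U(B_t,B_{t'}(n))_0=\begin{cases}k&\text{if }t=t'\text{ and }n=0,\\0&\text{otherwise.}\end{cases}\]
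\end{theorem}

Put $e=\dim L_1$ and $q=\dim L_2$. The ideal $I$ contains a regular sequence of $e$ quadrics, so $s\le e\le q$. If $q=e$, then $A$ is a complete intersection and $L_2$ is central. Therefore
\begin{equation}\label{ineq}
q>e\ge s.
\end{equation}
For $0\ne x\in L_1$, the subalgebra $\h_x=kx\oplus kx^2$ has enveloping algebra $k[x]$. In particular, $x$ is a nonzerodivisor on both sides of $U$. Let $N_x$ be the set of elements of $L$ killed by a power of $\ad x$. It is a graded subalgebra containing $\h_x$.

The proof of (3) below is a variant of the bound on Engel elements in \cite{FHJLT}.

\begin{lemma}\label{general}
For all $x$ in a nonempty Zariski open subset of $L_1$, the following hold.
\begin{enumerate}
\item $\ad x:L_1\to L_2$ is injective.
\item $\ad x^2:L_1\to L_3$ has rank at least two.
\item $L_2\not\subseteq N_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conditions (1) and (2) are open, so for them we may assume $k$ is algebraically closed. By (K4), the homogeneous map $x\mapsto x^2$ vanishes only at the origin, so it is finite. In characteristic zero its differential $\ad x$ is then injective at a general point. This gives (1).

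Since $Z(L)=0$, the adjoint action embeds $L_2$ in $L_1^*\otimes L_3$. If (2) failed everywhere, then $\ad x^2$ would have rank exactly one on $L_1$ for all $x\ne0$. We would get a morphism from $\mathbb P^{e-1}$ to a Segre variety. Thus $\ad x^2=\beta(x)\otimes\alpha(x)$, where $\beta:L_1\to L_1^*$ and $\alpha:L_1\to L_3$ are homogeneous polynomial maps, without nonzero roots, whose degrees add up to two. If $\beta$ is constant, then $[x^2,x]=0$ forces $\beta=0$. If $\alpha$ is constant, then $q\le e$, since the squares span $L_2$. If both are linear, then both are injective, so $L_2$ has dimension $\binom{e+1}2$ and $A_2=0$. All three cases are impossible.

For (3), suppose that the $x$ with $L_2\subseteq N_x$ are Zariski dense. Then their squares span $L_2$. Let $\g$ be the subalgebra generated by $L_2$. It is an ordinary Lie algebra, and the adjoint action of each of these squares on $\g$ is locally nilpotent. By (K4), there is a largest $p$ with $H_p(\g_{>2})\ne0$. The abelian Lie algebra $\g/\g_{>2}=L_2$ acts on this space, and it is spanned by locally nilpotent operators. So there is a nonzero invariant vector, that is, $H_q(L_2,H_p(\g_{>2}))\ne0$. This is the top corner of the Hochschild--Serre spectral sequence, so $H_{p+q}(\g)\ne0$. Then $q\le s$ by (K4), contradicting \eqref{ineq}.
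\end{proof}

Set $\nu=\binom{e+1}{2}$.

\begin{lemma}\label{points}
There is an infinite set $\Sigma\subseteq L_1$ of elements satisfying Lemma \ref{general} such that no nonzero quadratic form vanishes at $\nu$ points of $\Sigma$, and $N_x\cap\h_y=0$ for all distinct $x,y\in\Sigma$.
\end{lemma}
\begin{proof}
Choose an infinite sequence in the open set of Lemma \ref{general} so that any $\nu$ of the tensors $x\otimes x$ are linearly independent. At each step one only has to avoid finitely many proper closed sets. This gives the first condition.

Fix a term $x$. By Lemma \ref{general}(3), the $y$ with $y^2\in N_x$ lie on a quadric, so fewer than $\nu$ terms have this property. Call a pair of terms bad if $y^2\in N_x$ or $x^2\in N_y$. Among any $n$ terms there are at most $n\nu$ bad pairs. By Ramsey's theorem, some infinite subsequence has no bad pairs. Finally, $y^2\notin N_x$ implies $N_x\cap\h_y=0$, because $N_x$ is a graded subalgebra.
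\end{proof}

Give $U$ the Poincar\'e--Birkhoff--Witt filtration, so that the associated graded algebra is the graded symmetric algebra $\Sym(L)$. Let $x,y\in\Sigma$ be distinct. Ordering a basis of $L$ with $\h_x$ first and $\h_y$ last shows that the quotients
\[U/xU,\qquad U/Uy,\qquad U/(xU+Uy)\]
have associated graded spaces $\Sym(L/\h_x)$, $\Sym(L/\h_y)$ and $\Sym(L/(\h_x+\h_y))$. The leading form of a nonzero element is called its symbol.

\begin{lemma}\label{orth}
If $x,y\in\Sigma$ are distinct, then $\Hom_U(U/Ux,U/Uy)=0$ in all degrees.
\end{lemma}
\begin{proof}
The image of $x^2$ in $\Sym(L/\h_y)$ is an even variable, and so a nonzerodivisor. Hence left multiplication by $x^2$, and therefore by $x$, is injective on $U/Uy$.
\end{proof}

Let $V$ be a graded vector space and $0\ne\sigma\in\Sym^p(V)$ with $p\ge1$. In characteristic zero we may regard $\sigma$ as a graded symmetric tensor. Let $W(\sigma)$ be the smallest subspace with $\sigma\in W(\sigma)\otimes V^{\otimes(p-1)}$. It is nonzero, graded and finite dimensional, and $\sigma\in W(\sigma)^{\otimes p}$ by symmetry. We need two properties.
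\begin{enumerate}
\item[(W1)] If $\pi:V\to V'$ is injective on $W(\sigma)$, then $\pi(\sigma)\ne0$ and $W(\pi(\sigma))=\pi(W(\sigma))$.
\item[(W2)] If the derivation induced by a homogeneous operator $\theta$ on $V$ kills $\sigma$, then $\theta W(\sigma)\subseteq W(\sigma)$.
\end{enumerate}
The first is clear. For the second, $(\theta\otimes1)\sigma$ is a signed sum of terms in which $\theta$ acts on the other tensor factors, so it lies in $W(\sigma)\otimes V^{\otimes(p-1)}$.

\begin{proof}[Proof of Theorem \ref{brick}]
Take distinct $x_0,x_1,\dots,x_\nu\in\Sigma$, and write $\h_j=\h_{x_j}$. Let $B$ have a generator $b_0$ in degree $0$ and generators $b_1,\dots,b_\nu$ in degree $1$, with relations
\[x_0b_0=b_1+\dots+b_\nu,\qquad x_jb_j=0\quad(1\le j\le\nu).\]
The presentation matrix is triangular with nonzerodivisors on the diagonal. So it is injective, and there is an exact sequence
\begin{equation}\label{ses}
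0\to\bigoplus_{j=1}^\nu(U/Ux_j)(-1)\to B\to U/Ux_0\to0.
\end{equation}
Construct the $B_t$ in this way from pairwise disjoint subsets of $\Sigma$. Lemma \ref{orth} settles the case $t\ne t'$, and it remains to study a map $\phi:B\to B(n)$.

By Lemma \ref{orth}, for $j\geq1$ we have $\phi(b_j)=a_jb_j$ with $x_ja_j\in Ux_j$. Write $\phi(b_0)=ab_0+\sum_{j\geq1} u_jb_j$. Then $x_0a=a_0x_0$ for some $a_0\in U$. All the $a_j$ have degree $n$. Applying $\phi$ to the first relation gives $\sum(a_0+x_0u_j)b_j=\sum a_jb_j$, and so
\begin{equation}\label{cong}
a_0\equiv a_j\pmod{x_0U+Ux_j}\qquad(1\le j\le\nu).
\end{equation}
Let $\alpha_0\in U/x_0U$ be the class of $a_0$, and for $j\geq1$ let $\alpha_j\in U/Ux_j$ be the class of $a_j$.

Suppose that all these classes vanish. Then $a_0\in x_0U$ gives $a\in Ux_0$, so $\phi$ induces zero on both ends of \eqref{ses}. Thus $\phi=0$ by Lemma \ref{orth}. This settles $n<0$. If $n=0$, then the $a_j$ are scalars, equal by \eqref{cong}. Subtracting this scalar from $\phi$ shows that $\phi$ is scalar.

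Now let $n>0$, and suppose that some $\alpha_j$ is nonzero. Whenever $\alpha_j\ne0$, let $\sigma_j\in\Sym(L/\h_j)$ be its symbol and put $W_j=W(\sigma_j)$. The graded commutator $[x_j,a_j]$ lies in $Ux_j$ for $j\ge1$, and in $x_0U$ for $j=0$. So $\ad x_j$ kills $\sigma_j$, and it preserves $W_j$ by (W2). Since $W_j$ is finite dimensional and $\ad x_j$ raises degrees, we get $W_j\subseteq N_{x_j}/\h_j$. By Lemma \ref{points}, $W_j$ therefore embeds in $L/(\h_i+\h_j)$ for every $i\ne j$.

Fix $j\ge1$. By (W1), if $\alpha_0$ or $\alpha_j$ is nonzero, then its image in $U/(x_0U+Ux_j)$ is nonzero, and the symbol of that image is the image of $\sigma_0$ or $\sigma_j$ respectively. So \eqref{cong} shows that all of $\alpha_0,\dots,\alpha_\nu$ are nonzero. It also shows that $W_0$ and $W_j$ map isomorphically onto the same subspace of $L/(\h_0+\h_j)$.

Let $\delta$ be the common top degree of the $W_j$, and let $z\in L_\delta\setminus\h_0$ represent an element of $W_0$. Then $[x_0,z]\in\h_0$. If $\delta=1$, this says $[x_0,z]\in k[x_0,x_0]$, which contradicts Lemma \ref{general}(1). So $\delta\ge2$. For each $j\ge1$, choose $z_j\in L_\delta$ representing an element of $W_j$ with $z-z_j\in\h_0+\h_j$. Then $[x_j,z_j]\in(\h_j)_{\delta+1}=0$.

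If $\delta\ge3$, then $z=z_j$ commutes with $x_j$ for all $j\geq1$. These $x_j$ span $L_1$, so $z$ is central, a contradiction.

If $\delta=2$, then $z-z_j\in kx_0^2+kx_j^2$, and so $[x_j,z]\in k[x_j,x_0^2]$. The quadratic map $y\mapsto[y,z]\wedge[y,x_0^2]$, with values in the ordinary exterior square of $L_3$, vanishes at $x_1,\dots,x_\nu$. By Lemma \ref{points} it vanishes identically. Two linear maps which are proportional at each point, the second of rank at least two, are proportional. By Lemma \ref{general}(2), there is then a scalar $\lambda$ with $[L_1,z-\lambda x_0^2]=0$. Since $z\notin\h_0$, we again have a nonzero central element.

Hence all $\alpha_j$ vanish when $n>0$, and $\phi=0$.
\end{proof}

\section{Resolving Subcategories That Are Not Thick}\label{main}

We keep the hypotheses of Section \ref{bricks} until the proof of Theorem C. Let $\Q$ be the Serre quotient of the category of degreewise finite dimensional graded $U$-modules by the finite dimensional ones.

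Since $s\ge3$, (K5) and the length one free resolution of $B_t$ give
\[\Hom_U(k,B_t)=\Ext^1_U(k,B_t)=0\]
in all degrees. So maps to $B_t(n)$ are the same in $\Q$ as in the category of graded modules. By Theorem \ref{brick}, the objects $B_t(n)$ of $\Q$ have endomorphism ring $k$, and there are no nonzero maps between distinct ones.

Let $\W$ consist of the objects of $\Q$ which have a finite filtration with factors among the $B_t(n)$. Ringel's simplification theorem \cite[1.2]{Ri} says that $\W$ is closed in $\Q$ under kernels, cokernels and extensions, and that its simple objects are the $B_t(n)$. For $\varphi:\NN\to\ZZ$, let $\W_\varphi$ be the Serre subcategory of $\W$ generated by the $B_t(n)$ with $n\ge\varphi(t)$.

For $X\in D^b(\md A)$, consider the graded $U$-module $E(X)=\bigoplus_i\Hom(X,k[i])$. It is finite dimensional exactly when $X$ is perfect. So $E$ induces a contravariant cohomological functor $E:\Sg(A)\to\Q$ which kills no nonzero object, and $E(X[-1])=E(X)(1)$.

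\begin{lemma}\label{preimage}
If $\W'$ is a Serre subcategory of $\W$ with $\W'(1)\subseteq\W'$, then $E^{-1}(\W')$ is resolving. It is thick if $\W'(1)=\W'$. Furthermore, for each $t$ there is an $M_t\in D^b(\md A)$ with $E(M_t)\cong B_t$.
\end{lemma}
\begin{proof}
Closure under summands and the appropriate shifts is clear. A triangle $X\to Y\to Z\to X[1]$ gives an exact sequence
\[E(X)(-1)\to E(Z)\to E(Y)\to E(X)\to E(Z)(1).\]
If $E(X),E(Z)\in\W'$, then the first and last maps are maps in $\W$. So the cokernel of the first and the kernel of the last lie in $\W'$, and hence so does $E(Y)$.

The presentation of $B_t$ has the form $E(g):E(K')\to E(K)$, where $g:K\to K'$ is a map between finite sums of shifts of $k$. Complete it to a triangle $M_t\to K\to K'\to M_t[1]$. Since $E(g)$ is injective, $E(M_t)\cong\coker E(g)=B_t$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $A=Q/(f_1,\dots,f_c)$ as in Proposition \ref{core}. The algebra $\bar Q$ satisfies the hypotheses of Section \ref{bricks}, and we apply the constructions above to it. Replace $Q$ by its localization. Let $F:\Sg(R)\to\Sg(\bar Q)$ be restriction to $Q$ followed by $-\otimes^{\mathbf L}_Q\bar Q$. By Lemma \ref{preimage},
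\[\Y_\varphi=\{X\in\Sg_0(R)\mid E(FX)\in\W_\varphi\}\]
is resolving. Its thick closure is $\{X\in\Sg_0(R)\mid E(FX)\in\W\}$, because an object of $\W$ has only finitely many composition factors. This proves (3).

Put $X_t=M_t\otimes^{\mathbf L}_QR$. It has homology of finite length, so it lies in $\Sg_0(R)$. The object $FX_t$ is the tensor product of $M_t\otimes_Q^{\mathbf L}\bar Q$ with the Koszul complex on $f_1,\dots,f_c$. Repeated use of \eqref{tri} puts it in the thick closure of $M_t$. By Lemma \ref{preimage}, $E(FX_t)$ lies in $\W$, and all its composition factors are shifts of $B_t$.

We claim that $FX_t\ne0$. The complex $M_t$ is not perfect over $\bar Q$. The kernel of $Q\to\bar Q$ is generated by a regular sequence which is part of a minimal generating set of the maximal ideal. So $M_t$ is not perfect over $Q$ either, by Nagata's theorem \cite[Theorem 2.2.3]{Av}. Thus $FX_t\otimes^{\mathbf L}_{\bar Q}k$, which is a nonzero sum of shifts of $M_t\otimes^{\mathbf L}_Qk$, is unbounded. This proves the claim.

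Let $n_t$ be the least $n$ for which $B_t(n)$ is a composition factor of $E(FX_t)$. Then
\[X_t[-n]\in\Y_\varphi\quad\Longleftrightarrow\quad n+n_t\ge\varphi(t).\]
So $\Y_\varphi$ is not closed under $[1]$, and $\Y_\psi\subseteq\Y_\varphi$ implies $\varphi\le\psi$. The converse implication is immediate from the definition. This proves (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem C shows that (1) implies (2), Proposition \ref{core} that (2) implies (3), and Corollary \ref{positive} that (3) implies (1). If $R_\p$ is a complete intersection for all $\p\neq\m$, then these rings satisfy $\Tz$ by Proposition \ref{deform}. Hence $\T$ and $\Tz$ are equivalent for $R$ by Proposition \ref{local}, and Theorem \ref{sanders} gives the last statement.
\end{proof}

\section{Vanishing of Ext and Examples}

We use the following result of Angeleri H\"ugel and Trlifaj \cite[Theorem 2.3]{AT}. Let $\X\subseteq\md(R)$ be resolving, and suppose that $\Tor_1^R(M,N)=0$ for every module $N$ with $\Tor_1^R(\X,N)=0$. Then $M$ is a direct limit of modules in $\X$. In particular, $M\in\X$ if $M$ is finitely generated.

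\begin{proof}[Proof of Theorem A]
By Theorem \ref{sanders} and Proposition \ref{local}, both (1) and (2) are equivalent to $\T$. The final statement is Proposition \ref{deform}.

Assume $\T$, and take $M$ and $N$ as in (3). The category $\{X\in\MCM\mid\Ext_R^{>0}(X,N)=0\}$ is resolving, and hence thick in $\MCM$. It contains a syzygy of $M$, so it contains $M$.

Assume (3). Let $\X\subseteq\MCM$ be resolving, and let $M\in\MCM$ satisfy $\Omega M\in\X$. Suppose $\Tor_1^R(\X,N)=0$. Since $\X$ is closed under syzygies, $\Tor^R_{>1}(M,N)=0$. Applying (3) to $\Hom_\ZZ(N,\mathbb Q/\ZZ)$ gives $\Tor_1^R(M,N)=0$. Therefore $M\in\X$, and $\X$ is thick in $\MCM$.
\end{proof}

For many classical rings, the criterion of Theorem B involves only the regularity.

\begin{corollary}\label{linear}
Let $A=P/I$ be a Gorenstein Koszul algebra with an isolated singularity, and suppose that the first syzygies of $I$ are generated by linear ones. Then $\Lambda$ classifies all resolving subcategories over $A_\m$ if and only if $\reg A\le2$.
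\end{corollary}
\begin{proof}
This is clear if $I$ is principal. Otherwise we claim $c(A)=0$. If not, Lemma \ref{nzd} gives $A=Q/(f)$, where $f$ is a regular quadric and $Q\ne P$ is defined by quadrics. The minimal resolution of $A$ over $P$ is that of $Q$ tensored with the Koszul complex on $f$. So $I$ has a minimal first syzygy of degree four, a contradiction. Now apply Theorem B.
\end{proof}

\begin{example}
The following complex algebras satisfy the hypotheses of Corollary \ref{linear}. For their syzygies, see \cite[Chapter 6]{We} in cases (1) and (2), \cite{Gr} in case (3), and \cite{Sc} and \cite{Vo} in case (4). The first three have quadratic Gr\"obner bases, and the last is Koszul by \cite{PaP}.
\begin{enumerate}
\item The Pl\"ucker ring of $G(2,n)$ has regularity $n-3$. The classification is complete exactly when $n\le5$.
\item The ring defined by the $2\times2$ minors of a generic $n\times n$ matrix has regularity $n-1$. The classification is complete exactly when $n\le3$.
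\item Let $r\ge2$ divide $n$. The $r$th Veronese subring of $\mathbb C[x_1,\dots,x_n]$ has regularity $n-n/r$. The classification is complete exactly when $(n,r)$ is $(2,2)$, $(3,3)$ or $(4,2)$.
\item The canonical ring of a smooth curve of Clifford index at least three has regularity three. The classification is never complete.
\end{enumerate}
In each incomplete case, Theorem A provides an $M\in\MCM$ and a module $N$, possibly infinitely generated, with $\Ext^{\gg0}(M,N)=0$ but $\Ext^{>0}(M,N)\ne0$.
\end{example}

\begin{example}
Regularity alone does not decide the question in general. A smooth quadric section of an anticanonically embedded del Pezzo surface of degree $d\ge5$ is a canonical curve of genus $d+1$. Its canonical ring has regularity three and is not a complete intersection, yet its classification is complete by Theorem B(3). For $6\le d\le 9$, the canonical ring of a general curve of the same genus has the same Hilbert series and falls under Theorem C.
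\end{example}

\end{document}
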